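\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{An Elementary Approximation Algorithm for the Bottleneck Asymmetric Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of An, Kleinberg, and Shmoys that the \emph{bottleneck asymmetric traveling salesman problem} on $n$ vertices with metric costs has an $O(\log n/\log\log n)$-approximation algorithm. The original algorithm is randomized, and rounds a linear program by way of a thin spanning tree. Ours is deterministic and uses only depth-first search and bipartite matching. It grows a single closed walk, and each round shrinks every strongly connected component of the unvisited vertices by a large factor. The performance guarantee is $(2+o(1))\ln n/\ln\ln n$, and it also holds relative to the Held-Karp lower bound.
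\end{abstract}

\section{Introduction}\label{s:int}

This paper concerns the \emph{bottleneck asymmetric traveling salesman problem}. The input is a set of $n$ vertices with nonnegative costs $c(u,v)$ that obey the triangle inequality but need not be symmetric, and the goal is a Hamiltonian cycle whose most expensive arc is as cheap as possible. An, Kleinberg, and Shmoys~\cite[Theorem~2]{AKS} gave a randomized $O(\log n/\log\log n)$-approximation algorithm for this problem. We prove their theorem without linear programming, thin trees, or probability. The resulting algorithm is deterministic, and the coefficient of $\ln n/\ln\ln n$ in the guarantee drops from $32+o(1)$ to $2+o(1)$.

For symmetric costs, the bottleneck problem has a combinatorial 2-approximation algorithm, due to Lau~\cite{L81} and to Parker and Rardin~\cite{PR}. For asymmetric costs, most techniques were first developed for the min-sum objective. Frieze, Galbiati, and Maffioli~\cite{FGM} obtained a ratio of $\log_2 n$ by repeatedly computing cycle covers. Asadpour, Goemans, M\k{a}dry, Oveis Gharan, and Saberi~\cite{AGMOS} improved this to $O(\log n/\log\log n)$ using \emph{thin trees}: spanning trees that cross no cut much more often than a solution of the Held-Karp relaxation does. Constant ratios were then achieved by Svensson~\cite{S15} for node-weighted metrics, and by Svensson, Tarnawski, and V\'egh~\cite{STV} in general.

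For the bottleneck objective, one fixes a threshold $\tau$ and considers the digraph $G$ of arcs of cost at most $\tau$. An et al.\ showed, by a brief application of Hall's theorem, that a spanning closed walk in $G$ with at most $k$ visits to each vertex can be shortcut to a tour of bottleneck cost at most $(2k-1)\tau$. We keep this step. The difficulty is to find such a walk when $G$ is Hamiltonian. An et al.\ solve the Held-Karp relaxation, take a thin tree from~\cite{AGMOS}, and complete it by a circulation with vertex capacities. The thin tree in turn rests on the spanning tree polytope, maximum-entropy sampling, a Chernoff bound for negatively correlated variables, and a bound on the number of small cuts. The rounding of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ} simplifies the sampling and leaves the other ingredients in place. A simple algorithm with the weaker ratio $4\log_2 n$ was announced in a talk~\cite{MPI}, of which we have seen only the summary.

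We construct the walk directly, with an integer parameter $L$. Start from one vertex. In each round, consider the strong components of the subgraph induced by the unvisited vertices. One bipartite matching gives detours from the current walk that pass through all of these components. Inside each component, depth-first search gives a route, made of fewer than $2L$ paths, whose removal leaves only strong components that are at least $L$ times smaller. Hence about $\log_L n$ rounds suffice. The matching adds at most one visit to a vertex in each round. A route may add nearly $2L$ visits, but \emph{this happens to a vertex only once}, because routes use only vertices that were unvisited when the round began. The total is therefore about $2L+\log_L n$, which is $O(\log n/\log\log n)$ for a suitable $L$.

Both parts of a round have antecedents. The matching step is a variant of Svensson's algorithm for Local-Connectivity ATSP~\cite{S15}, which also introduces an auxiliary node for each of several strongly connected sets and finds closed walks that leave every set. The route extends Kao's observation~\cite{K88} that depth-first search yields a path, and from it a cycle, whose removal leaves strong components of at most half the original size. Iterating cycle covers goes back to~\cite{FGM}, where progress is measured by the number of components already built. What is new here, to our knowledge, is to measure progress by the size of the unvisited strong components, so that the expensive part of a round is charged to each vertex only once.

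Section~\ref{s:pre} fixes terminology and states the two textbook facts that we use. Section~\ref{s:alg} contains the algorithm and its entire analysis. Section~\ref{s:hk}, which is not needed for the main theorem, compares the output with the Held-Karp bound, and Section~\ref{s:opd} discusses the limits of the method.

Finally, we note that our ratio is not the best one available. A recent manuscript of OpenAI~\cite{O26} constructs $O(1)$-thin trees in polynomial time, which by~\cite[Theorem~3]{AKS} gives a constant ratio for the bottleneck problem. That construction uses effective-resistance hierarchies, convex optimization, and an algorithmic form of the Kadison--Singer theorem. The contribution of the present paper is the simplicity of its proof.

\section{Preliminaries}\label{s:pre}

Throughout, $G=(V,A)$ is a loopless digraph on $n\geq 3$ vertices, and $L\geq 2$ is an integer. All walks are directed, and a \emph{path} is a walk with no repeated vertex. A \emph{circuit} is a closed walk $v_1,\ldots,v_m,v_1$; its number of \emph{visits} to $v$ is the number of occurrences of $v$ among $v_1,\ldots,v_m$. We regard a single vertex as a circuit with one visit. Two circuits with a common vertex can be \emph{spliced} there into one circuit on the union of their vertex sets, which visits each vertex at most as often as the two did together.

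A vertex set $X$ is \emph{strongly connected} if the induced subgraph $G[X]$ is. For example, the vertex set of a circuit is strongly connected. The maximal strongly connected sets are the \emph{strong components}. They partition the vertices, and can be computed in linear time.

A \emph{transversal} of a finite family of finite sets is a choice of one element from each set, with no element chosen twice.

\begin{fact}[Hall~\cite{H35}]\label{f:hall}
A family has a transversal if and only if, for every $t$, any $t$ of its sets together contain at least $t$ elements. Bipartite matching finds a transversal, or shows that there is none, in polynomial time.
\end{fact}

A \emph{cycle cover} of a digraph is a collection of disjoint directed cycles, possibly of length one or two, that contains every vertex. It assigns distinct successors to the vertices, so it is the same thing as a transversal of the out-neighborhoods.

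The second fact is the white-path theorem~\cite[Theorem~22.9]{CLRS}.

\begin{fact}\label{f:dfs}
Suppose that, when a depth-first search discovers $v$, there is a path from $v$ to $u$ whose other vertices are all undiscovered. Then $u$ becomes a descendant of $v$ in the search tree.
\end{fact}

\section{Algorithm}\label{s:alg}

We begin with the shortcutting step. The following lemma and its proof are due to An et al.~\cite[Lemmas~2 and~3]{AKS}; we include the proof to keep the paper self-contained.

\begin{lemma}\label{l:short}
Given a circuit in $G$ that visits each vertex between $1$ and $k$ times, we can find in polynomial time a cyclic ordering of $V$ in which each vertex reaches the next by a walk of at most $2k-1$ arcs.
\end{lemma}
\begin{proof}
Cut $v_1,\ldots,v_m$ into blocks of $k$ consecutive positions, the last block possibly being shorter. Any $t$ blocks have more than $(t-1)k$ positions, and so contain at least $t$ distinct vertices. By Fact~\ref{f:hall}, we can mark one position in each block so that the marked vertices are distinct. Then mark one occurrence of each remaining vertex, and order $V$ by the marks. Every block has a mark, so cyclically consecutive marks are at most $2k-1$ arcs apart.
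\end{proof}

We now turn to the construction of the circuit. The next lemma supplies the route through one strong component.

\begin{lemma}\label{l:route}
Let $a$ and $b$ be vertices, possibly equal, of a strongly connected digraph on $m$ vertices. We can find in polynomial time a walk from $a$ to $b$ that visits each vertex at most $2L-1$ times and meets every strongly connected set of more than $m/L$ vertices.
\end{lemma}
\begin{proof}
Run a depth-first search from $a$; it reaches every vertex. Call a vertex \emph{heavy} if its subtree has more than $m/L$ vertices, and let $w_1,\ldots,w_q$ be the heavy vertices that have no heavy child. Their subtrees are disjoint, so $q\leq L-1$. For each $j$ in turn, follow the tree path from $a$ to $w_j$ and return to $a$ along any path. Finish with a path from $a$ to $b$. This walk consists of $2q+1\leq 2L-1$ paths, which gives the bound on visits. It contains every heavy vertex, since each is an ancestor of, or equal to, some $w_j$.

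Let $X$ be strongly connected with $|X|>m/L$, and let $v$ be the first vertex of $X$ to be discovered. By Fact~\ref{f:dfs}, all of $X$ lies in the subtree of $v$. Thus $v$ is heavy, and is on the walk.
\end{proof}

To decide where the routes begin and end, and to link them up, we use a cycle cover of an auxiliary digraph.

\begin{definition}\label{d:aux}
For $\emptyset\neq U\subsetneq V$, let $K_1,\ldots,K_p$ be the strong components of $G[U]$. The digraph $G_U$ has an \emph{ordinary node} for every $v\in V$, representing the set $\{v\}$, and in addition a \emph{hub} $h_i$ for every $i$, representing the set $K_i$. There is an arc from one node to another if the sets they represent are disjoint and $G$ has an arc from the first set to the second. Every ordinary node also has a loop; hubs do not.
\end{definition}

\begin{lemma}\label{l:cover}
If $G$ is Hamiltonian, then $G_U$ has a cycle cover.
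\end{lemma}
\begin{proof}
A Hamiltonian cycle of $G$ has vertices both inside and outside each $K_i$. For each $i$, choose one maximal run of consecutive vertices of the cycle that lie in $K_i$, and replace the run by $h_i$. By maximality, the vertices just before and after the run are outside $K_i$, so the result is a cycle of $G_U$ through all the hubs. Cover the replaced vertices by their loops.
\end{proof}

\begin{lemma}\label{l:circuit}
There is a polynomial-time procedure that either fails, or returns a circuit in $G$ visiting each vertex between $1$ and $2L+\lceil\log_L n\rceil$ times. It does not fail if $G$ is Hamiltonian.
\end{lemma}
\begin{proof}
Let the circuit $C$ initially be a single vertex. While the set $U$ of vertices not on $C$ is nonempty, perform the following \emph{round}, in the notation of Definition~\ref{d:aux}.
\begin{enumerate}
\item Find a cycle cover of $G_U$, and fail if there is none. Discard the cycles that contain no hub.
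\item Turn each remaining cycle into a circuit of $G$ as follows. Replace each arc by an arc of $G$ between the represented sets. At a hub $h_i$, the incoming arc now ends at some $a\in K_i$, and the outgoing arc starts at some $b\in K_i$. Replace $h_i$ by the walk $W_i$ from $a$ to $b$ that Lemma~\ref{l:route} gives in $G[K_i]$.
\item Splice all of these circuits into $C$.
\end{enumerate}
By Lemma~\ref{l:cover}, Step~1 does not fail if $G$ is Hamiltonian.

\emph{Step~3 is possible.} A circuit from Step~2 contains a vertex of some $K_i$. It also contains a vertex outside $K_i$, because the node after $h_i$ represents a set disjoint from $K_i$. Its vertex set is strongly connected and $K_i$ is a strong component of $G[U]$, so the circuit cannot lie within $U$. It therefore meets $C$.

\emph{There are at most $\lceil\log_L n\rceil$ rounds.} A strongly connected set of vertices that are still unvisited after a round lies within some $K_i$ and avoids $W_i$. By Lemma~\ref{l:route}, it has at most $|K_i|/L$ vertices. After $r$ rounds, then, every unvisited strong component has at most $(n-1)/L^r$ vertices, and none is left once $L^r\geq n$.

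\emph{Each vertex is visited at most $2L+\lceil\log_L n\rceil$ times.} A vertex $v$ starts with at most one visit. Its ordinary node lies on just one cycle of each cover, and so contributes at most one visit per round. All other visits come from the walks $W_i$. The walks of one round are disjoint, and they use only vertices that were not on $C$ before that round and are on $C$ after it. Hence $v$ belongs to at most one such walk in the entire execution, and this walk contributes at most $2L-1$ visits.
\end{proof}

The main theorem follows from Lemmas~\ref{l:short} and~\ref{l:circuit}.

\begin{theorem}\label{t:main}
The bottleneck asymmetric traveling salesman problem with metric costs has a deterministic polynomial-time approximation algorithm with ratio $(2+o(1))\frac{\ln n}{\ln\ln n}$.
\end{theorem}
\begin{proof}
Let $\OPT$ be the optimal bottleneck cost, and set
\[
L:=1+\Bigl\lceil \frac{\ln n}{(\ln\ln n)^2}\Bigr\rceil,
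\qquad
k:=2L+\lceil\log_L n\rceil .
\]
For each of the at most $n^2$ arc costs $\tau$, in increasing order, run the procedure of Lemma~\ref{l:circuit} on the digraph $G_{\leq\tau}$ of arcs of cost at most $\tau$. Stop at the first $\tau$ for which it returns a circuit. Since $G_{\leq\OPT}$ is Hamiltonian, we stop with $\tau\leq\OPT$.

Apply Lemma~\ref{l:short} to this circuit, and output the cyclic ordering as the tour. By the triangle inequality, each of its arcs costs at most $(2k-1)\tau\leq(2k-1)\OPT$. As $L=o(\ln n/\ln\ln n)$ and $\ln L=(1-o(1))\ln\ln n$, the ratio is
\[
2k-1=4L+2\Bigl\lceil\frac{\ln n}{\ln L}\Bigr\rceil-1=(2+o(1))\frac{\ln n}{\ln\ln n}.\qedhere
\]
\end{proof}

\section{Guarantee Relative to the Held-Karp Bound}\label{s:hk}

The analysis of An et al.\ compares the tour with a lower bound that may be smaller than $\OPT$. Our algorithm has the same property, although it never computes that bound. The Held-Karp relaxation of $G$ asks for nonnegative arc weights $x$ such that the total weight entering each vertex and the total weight leaving it are both $1$, and the total weight leaving each nonempty $S\subsetneq V$ is at least $1$. Let $\tau^*\leq\OPT$ be the least $\tau$ for which the relaxation of $G_{\leq\tau}$ is feasible.

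\begin{theorem}\label{t:hk}
The tour found in Theorem~\ref{t:main} has bottleneck cost at most $(2k-1)\tau^*$, with $k$ as defined there.
\end{theorem}
\begin{proof}
Hamiltonicity entered the analysis only through Lemma~\ref{l:cover}. It is therefore enough to show that $G_U$ has a cycle cover whenever the relaxation of $G$ is feasible.

Take a rational solution $x$ and a positive integer $N$ such that $Nx$ is integral. The multigraph with $Nx_e$ copies of each arc $e$ is strongly connected, and all of its indegrees and outdegrees equal $N$. It has an Eulerian circuit, which visits each vertex $N$ times and leaves each $K_i$ at least $N$ times. For each $i$, choose $N$ of the circuit's maximal runs inside $K_i$, and replace each of them by $h_i$. We obtain a circuit in $G_U$ that visits each hub exactly $N$ times and each ordinary node at most $N$ times. Adding loops at ordinary nodes gives a multiset of arcs of $G_U$ in which every indegree and outdegree is $N$. Any $t$ nodes are the tails of $tN$ of these arcs, and these have at least $t$ distinct heads. Fact~\ref{f:hall} now gives a cycle cover.
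\end{proof}

\section{Open Problems and Discussion}\label{s:opd}

In the thin tree approach, the quantity $\log n/\log\log n$ comes from a tail bound. Here it appears as the order of the minimum of $L+\log_L n$, and it cannot be lowered by sharpening Lemma~\ref{l:route} alone. To see this, take $L-1$ disjoint 2-cycles, and join a new vertex $a$ to each of them by arcs in both directions. This digraph has $m=2L-1$ vertices, so each 2-cycle has more than $m/L$ vertices. A walk from $a$ to $a$ that meets all the 2-cycles must leave $a$ at least $L-1$ times.

The other term may offer more room. We charge every vertex for one visit in every round, and make no attempt to choose cycle covers that avoid the vertices used in earlier rounds. In view of the constant ratio that follows from~\cite{O26}, it is natural to ask the following.

\begin{question}
Is there an elementary combinatorial algorithm that, given a Hamiltonian digraph, finds in polynomial time a spanning circuit with $O(1)$ visits to each vertex?
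\end{question}

\end{document}
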